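\documentclass[a4paper,12pt]{article}
\usepackage{enumerate,amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[height=22.5cm,width=15cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\tilde{\mathcal{A}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\parag}[1]{\paragraph{\sc #1.}}
\newcommand{\fin}{\hfill$\blacksquare$}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Frescos without properness:\\ an optimal form of the existence theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
For a proper holomorphic function $f$ on a complex manifold of dimension $n+1$, Barlet proved that the hypercohomology $E^{p+1}$ of the formal complex $(\ker df,d)$ is a geometric (a,b)-module modulo torsion. Hence every relative de Rham class generates a fresco. We treat an arbitrary $f$. The first conclusion holds exactly when the nearby cohomology in degree $p$ is finite dimensional, and a class generates a fresco exactly when its periods span a finite dimensional space. This comes from two uniform estimates: the cokernel of the period map is killed by $b^{\min(p,2n-p)}$, and its kernel by $a^t$ and $b^t$, with $t=\max(0,\min(p-1,2n-p))$. On a K\"ahler manifold with compact critical set of dimension $\nu$, the exponent of the $b$-torsion drops by $n-\nu$ for the modules attached to vanishing cycles. All these exponents are attained by projective morphisms, and the last bound is false for proper maps in general.

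\parag{AMS Classification} 32 S 25, 32 S 40, 32 S 35.

\parag{Key words} Fresco, (a,b)-module, Brieskorn module, vanishing period, torsion.

\tableofcontents

\section*{Introduction}

Let $f$ be a non constant holomorphic function on a connected complex manifold $X$ of dimension $n+1$, and put $Y:=f^{-1}(0)$. A smooth $(p+1)$-form $\omega$ with $d\omega=0$ and $df\wedge\omega=0$ has {\bf periods}
$$F_\gamma(s):=\int_{\gamma_s}\omega/df .$$
Here $\gamma_s\subset f^{-1}(s)$, for small $s>0$, is a horizontal family of $p$-cycles which stays in a compact subset of $X$. To study them one uses the subcomplex $K:=\ker(df\wedge)$ of the holomorphic de Rham complex $\Omega$, its completion $\hat K$ along $Y$, and the spaces
$$E^j:=\HH^j(Y,\hat K),\qquad \tilde E^j:=\HH^j\big(Y,\hat K/\C[[f]]df\big),$$
which correspond to nearby and to vanishing cycles. They carry operators $a$ and $b$, which act on periods as multiplication by $s$ and as $\int_0^s$. We write $B(\cdot)$ for the $b$-torsion.

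The main theorem of Barlet [B.12, section 4] says that, for $f$ proper, $B(E^j)$ is finite dimensional and $E^j/B(E^j)$ is a geometric (a,b)-module. So the class of $\omega$ generates a fresco. A final remark there notes that it is enough to have a compact critical set and a global Milnor fibration with finite dimensional cohomology. The version with parameters [B.14] also assumes properness.

For germs the theory goes back to Brieskorn [Br.70], Sebastiani [Se.70], Malgrange [M.74] and Hamm; see [B.26] for a recent account. The closest result is that of Barlet and Saito [B-S.07]. They prove finiteness modulo torsion for any germ. They also show that the torsion may be infinite dimensional, and that it is killed locally on $Y$ by unspecified powers of $a$ and $b$. Local exponents give no control on a non compact $Y$. We show that, for $0\le p\le 2n$, the right exponents are
$$m:=\min(p,\,2n-p),\qquad t:=\max\big(0,\ \min(p-1,\,2n-p)\big).$$

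Section 1 constructs the action of $b$ and the period map $\Int$ for an arbitrary $f$.

In section 2 we prove, with no hypothesis on $f$, that $b^m$ kills the cokernel of $\Int$ and that $a^t$ and $b^t$ kill its kernel. This gives the necessary and sufficient conditions for both conclusions of the existence theorem (Theorem \ref{main}).

In section 3 the manifold is K\"ahler and the critical set is compact of dimension $\nu$. We prove that the torsion of $\tilde E^{p+1}$ is killed by $b^{\max(0,t-n+\nu)}$ (Theorem \ref{kahler}). In particular Sebastiani's torsion-freeness theorem extends from $\nu=0$ to $\nu=1$. The proof uses the Barannikov--Kontsevich theorem, which asserts torsion-freeness for a different complex.

In section 4 we show that each of these exponents is attained by a projective morphism, for all $n,p,\nu$ (Theorem \ref{sharp}). Thus $\tilde E^j$ can have torsion in the projective case as soon as $\nu=2$. We also show that properness cannot replace the K\"ahler assumption.

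The comparison with a resolution follows [B-S.07], the normal crossing model is Steenbrink's [St.76], and the filtration used in 2.1 is Deligne's d\'ecalage [D.71].

\section{Preliminaries.}

Let $\mathcal A:=\C\langle a,b\rangle/(ab-ba-b^2)$ and let $\A$ be its $b$-adic completion. It acts on
$$\Xi:=\bigoplus_{\lambda\in\mathbb Q\cap]0,1]}\C[[s]][\log s]\,s^{\lambda-1}.$$
An $\A$-module is a {\bf geometric (a,b)-module} when it is free of finite rank over $\C[[b]]$ and embeds in some $\Xi^k$ (see [B.09]). It is a {\bf fresco} when moreover it has one generator. We put $E_\lambda:=\C[[s]]s^{\lambda-1}$.

We shrink $X$ so that $df\ne0$ outside $Y$. We fix a proper, locally projective modification $\pi:X'\to X$, an isomorphism outside $Y$, such that $X'$ is smooth and the divisor $\Delta=\sum\mu_kY_k$ of $f\circ\pi$ has simple normal crossing support $Y'$. We still write $f$ for $f\circ\pi$, and a prime denotes an object on $X'$. Sheaves are restricted to $Y$ or $Y'$, and the index $\infty$ denotes the Dolbeault resolution.

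Put $\eta:=df/f$ and $J:=\Omega_{X'}(\log Y')(-Y')$. This is the complex of holomorphic forms which restrict to zero on each $Y_k$. Forms of $K'$ have this property, and $\eta$ is part of a local basis of logarithmic forms. Hence
\begin{equation}\label{KJ}
K'=\ker(\eta\wedge:J\to J)=\eta\wedge J,
\end{equation}
and the sheaves $K'^r$ are locally free.

\subsection{The action of $b$.}

For $U$ open in $Y$, let $\mathcal C^i(U)$ be the dual of the space of compact subanalytic $i$-chains in $U$. This is a flabby resolution of $\C_Y$, and integration gives a quasi-isomorphism $\res:\Omega\to\mathcal C$ (see [B-H.69], [Ha.75]).

The map $\res$ vanishes on $f\Omega$, and also on $K$. Indeed, the preimage of a subanalytic submanifold $T\subset Y$ is a countable union of submanifolds of the $Y_k$, on which forms of $K$ vanish. By Sard's theorem, almost every point of $T$ is an attained regular value for one of them.

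Let $\Omega_!=\Omega\oplus\mathcal C[-1]$ be the shifted cone of $\res$. It is acyclic and contains $K$. Let $f$ and $df\wedge$ act by zero on $\mathcal C$, and put
$$\M:=K\oplus b\,\Omega_![b],\qquad \Lambda:=K\oplus b\,\Omega[b],$$
\begin{equation}\label{Da}
D(b^k\omega):=b^kd\omega-b^{k-1}df\wedge\omega,\qquad a(b^k\omega):=b^kf\omega+kb^{k+1}\omega .
\end{equation}
These are complexes of $\mathcal A$-modules. The inclusion $K\to\M$ is a quasi-isomorphism, because $\M/K$ is filtered by copies of $\Omega_!$.

The same construction gives $\M'_\infty$ on $X'$. It also gives $\hat\M\simeq\hat K$, since $\hat\Omega$ resolves $\C_Y$ ([H.75, IV.1.1]). So $E^j$ is an $\mathcal A$-module, functorially in $(X,f)$. Represent classes by Godement cochains. Computing $D(b\xi)$ gives the usual rule
\begin{equation}\label{rule}
b[d\xi]=[df\wedge\xi]\qquad\text{when } df\wedge d\xi=0 \text{ and } \res\,\xi=0 .
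\end{equation}

\parag{Remark} The complex used for this purpose in [B.12, 4.2] is a completion of $\Lambda$. It is acyclic where $df\neq0$, whereas $\hat K$ is not, and it corresponds to $\tilde E^j$ (Lemma \ref{reduced}). The cochains $\mathcal C$ restore the missing part.

\subsection{The module of asymptotic expansions.}

Let $H^p:=\HH^p(Y,\psi_f\C)$ be the nearby cohomology. For $f$ proper it is the cohomology of the general fibre. For $\lambda\in\mathbb Q\,\cap\,]0,1]$ put
$$\mathcal P_\lambda:=\Omega_{X'}(\log Y')(-\lceil\lambda\Delta\rceil)[u],\qquad R:=\lambda-\partial_u,$$
with differential $d-\eta\wedge R$. Let $\mathcal P:=\bigoplus\mathcal P_\lambda$, and let $\sigma:\mathcal P[-1]\to K'$ be the morphism $\xi(u)\mapsto\eta\wedge\xi(0)$.

Near a point where $f=x_1^{\mu_1}\cdots x_r^{\mu_r}$, these complexes split into Koszul complexes indexed by monomials. This gives the following standard facts (see [St.76, \S\S1--2] and [B-S.07, 2.2]).
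\begin{enumerate}[(a)]
\item For $k\geq0$ the complexes $f^kJ$ and $f^k\hat J$ are acyclic on $Y'$.
\item The stalk of $\mathcal H^i(\mathcal P_\lambda)$ is $f^\lambda\bigwedge^i\big(\bigoplus_{j\le r}\C\frac{dx_j}{x_j}\big/\C\eta\big)$ if $f^\lambda$ is a monomial, and is zero otherwise.
\item The maps $\xi\mapsto f^{-\lambda}\xi(\log f)$ identify $\mathcal P$ with $\psi_f\C_{X'}$.
\item $\sigma$ induces quasi-isomorphisms $\mathcal P[-1]\to K'/fK'$ and $\C\{s\}\otimes\mathcal P[-1]\to K'$.
\end{enumerate}
So $H^p=\prod_\lambda H^p_\lambda$, and $R=\lambda+N$ on $H^p_\lambda$, where $N:=-\partial_u$.

\begin{prop}\label{nc}
Put $L^{p+1}:=\HH^{p+1}(Y',\hat K')$ and $\Int:=\pi^*:E^{p+1}\to L^{p+1}$.
\begin{enumerate}[i)]
\item $N^{m+1}=0$ on $H^p$.
\item $L^{p+1}$ is the space of formal series $\sum_{k\ge0}s^{k+R-1}v_k$ with $v_k\in H^p$, where $a=\times s$ and $b=\int_0^s$.
\item The maps $\HH^j(Y',K')\to\HH^j(Y',K'[1/f])$ are injective.
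\item The families $\gamma$ define linear forms which separate the points of $H^p$, and $F_\gamma=\langle\gamma,\Int[\omega]\rangle$.
\end{enumerate}
\end{prop}

\parag{Proof} i) By (b), $N$ kills $\mathcal H^i(\mathcal P_\lambda)$, and the support of this sheaf has real dimension at most $2(n-i)$. So $H^{p-i}(\mathcal H^i(\mathcal P_\lambda))=0$ unless $0\le i\le m$.

ii) By (d), $\HH^{p+1}(K'/f^kK')=\bigoplus_{i<k}a^i\sigma(H^p)$, and likewise in every degree. The transition maps are onto, so $L^{p+1}=\prod_ka^k\sigma(H^p)$. For a cocycle $\xi$ of $\mathcal P$ we have $d(f^k\xi(0))=f^k\sigma((R+k)\xi)$. Hence (\ref{rule}) gives
$$b\,a^k\sigma(v)=a^{k+1}\sigma((R+k)^{-1}v),$$
which is the rule for integrating $s^{k+R-1}v$. It extends to series, because (a) and (\ref{rule}) give $b\,a^kL^{p+1}\subset a^{k+1}L^{p+1}$.

iii) By (d), the map $K'\oplus\bigoplus_{k\ge1}f^{-k}\mathcal P[-1]\to K'[1/f]$ is a quasi-isomorphism.

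iv) Exhaust $Y$ by generic sublevel sets $C$ of a real analytic exhaustion function. Each $\HH^p(C,\psi_f\C)$ is the finite dimensional cohomology of the Milnor fibre along $C$, and $H^p$ is their inverse limit. This gives the first assertion.

The smooth forms killed by $df\wedge$ form a fine resolution of $K$, by the flatness of $\mathscr C^\infty$ over $\mathcal O$ (see [B.II, 6.1.1]). This defines $[\omega]$. By (d), near $\pi^{-1}(C)$ the form $\pi^*\omega$ is cohomologous in $K'_\infty$ to a finite sum of terms $g(f)\sigma(\xi)$, with $g\in\C\{s\}$ and $\xi$ closed. If $v$ is the class of $\xi$, then by (c) the form $\sigma(\xi)/df=\xi(0)/f$ induces the class $s^{R-1}v$ on the fibre over $s$. \fin

\medskip
In particular $a$ and $b$ are injective on $L^j$, and $L^j$ is $b$-adically complete. It does not depend on $\pi$. Let $\mathcal Q$ be the cone of $\hat\M\to R\pi_*\hat\M'$, and put $Q^j:=\HH^j(Y,\mathcal Q)$. We get a functorial exact sequence of $\mathcal A$-modules
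\begin{equation}\label{les}
\cdots\to E^j\overset{\Int}{\longrightarrow}L^j\to Q^j\to E^{j+1}\to\cdots
\end{equation}
The complex $\mathcal Q$ is acyclic wherever $Y$ has normal crossings.

\subsection{Direct images.}

Put $\R^{r,q}:=R^q\pi_*K'^r$. We have $\R^{r,0}=K^r$ by Hartogs' theorem, and
\begin{equation}\label{van}
\R^{r,q}=0\ \text{ unless }\ 1\le r\le n+1-q,\qquad \dim\mathrm{Supp}\,\R^{r,q}\le n-q\ \text{ for } q\ge1 .
\end{equation}
The second assertion holds because, over the support, the fibres of $\pi$ have dimension at least $q$ and lie in $Y'$.

For the first we use Steenbrink's vanishing theorem: $R^q\pi_*J^r=0$ for $r+q>n+1$ ([St.85]; in the analytic setting it follows from [S.90, 2.14 and 3.11]). It applies through the resolution $0\to K'^r\to J^r\to J^{r+1}\to\cdots$ given by (\ref{KJ}).

For $q\geq1$ the sheaf $\R^{r,q}$ is locally killed by a power of $f$. By Grauert's comparison theorem, $\mathcal Q$ is therefore also the cone of $\M\to\pi_*\M'_\infty$, without completion.

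\section{The existence theorem.}

\begin{thm}\label{main}
Let $f$ be any non constant holomorphic function on a connected complex manifold of dimension $n+1$. Let $0\le p\le2n$ and $E:=E^{p+1}$.
\begin{enumerate}[i)]
\item $E$ is an $\A$-module, the kernel of $\Int$ is $B(E)$, and
$$a^tB(E)=b^tB(E)=0,\qquad b^mL^{p+1}\subset\Int(E).$$
\item $E/B(E)$ is a geometric (a,b)-module if and only if $\dim H^p<\infty$. Its rank is then $\dim H^p$, and the roots of its Bernstein polynomial lie in $[-m-1,0[$ and have multiplicity at most $m+1$.
\item Let $\omega$ be a smooth $(p+1)$-form with $d\omega=0=df\wedge\omega$. Then $\A.[\omega]\subset E/B(E)$ is a fresco if and only if the periods of $\omega$ span a finite dimensional space. The rank of the fresco is the dimension of this space.
\item If the singular locus of the reduced space $Y$ is compact, then $\dim B(E)<\infty$.
\end{enumerate}
\end{thm}

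\parag{Remarks} For $f$ proper, ii) and iv) give back the theorem of [B.12] quoted above. By constructibility, ii) also applies to every regular function on a smooth algebraic variety. In that case every $\omega$ generates a fresco, with no condition at infinity.

Some condition is needed in iii). Take $\omega=dz$ on $\C$, and an entire function with zeros of every multiplicity.

\subsection{The trace.}

For a complex of sheaves $S$ with a decreasing filtration $F$, the d\'ecalage is
$$P_kS^i:=\{x\in F^{i-k}S^i\ :\ dx\in F^{i+1-k}S^{i+1}\}.$$
The sheaf $\mathcal H^i(P_kS)$ is the image of $\mathcal H^i(F^{i-k}S)$ in $\mathcal H^i(F^{i-k-1}S)$. So a map which is a quasi-isomorphism on each $F^r$ is one on each $P_k$. Moreover $\gr^P_kS$ is quasi-isomorphic to the complex with terms $\mathcal H^i(\gr_F^{i-k}S)$ ([D.71, 1.3.4]). We apply this to two complexes.

Let $\mathscr D$ be the complex of currents on $X$, with its Hodge filtration. Put $G:=\mathscr D[b,b^{-1}]$, with $D$ and $a$ given by (\ref{Da}), and $F^rG:=\bigoplus_kb^kF^{r-k}\mathscr D$. Each $P_kG$ is stable by $a$, and $bP_kG=P_{k-1}G$. On $F^rG$ the degree in $b$ is bounded below. Filtering by this degree, we see that $\Omega[b,b^{-1}]\to G$ is a quasi-isomorphism on each $F^r$. The same holds for $\Omega[b^{-1}]\to G^-:=\mathscr D[b^{-1}]$. Since $P_0(\Omega[b,b^{-1}])=\Lambda$, we obtain quasi-isomorphisms
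\begin{equation}\label{T}
\Omega[b^{-1}]/K\longrightarrow G^-/K\longrightarrow G/P_0G .
\end{equation}

Next put $S:=\pi_*J_\infty[\theta]$, with differential $d-\theta\,\eta\wedge$ and $F^rS:=\bigoplus_k\theta^kF^{r+k}\pi_*J_\infty$. By (\ref{KJ}) one can lower the degree in $\theta$ of a cocycle. So $\pi_*K'_\infty\to S$ is a quasi-isomorphism on each $F^r$. As $P_0(\pi_*K'_\infty)=K$, we have $S/P_0S\simeq\mathcal Q$.

For $q\geq1$ the complex $\gr_q^PS$ is represented by the sheaves $\R^{r,q}$, placed in degree $r+q$. By (\ref{van}) its hypercohomology lies in the degrees $i$ with $q+1\le i\le2n+1-q$. Hence, for $k\geq0$,
\begin{equation}\label{range}
\HH^i(S/P_kS)=0\qquad\text{if } k\ge\min(i-1,\,2n+1-i).
\end{equation}

Write $\mathrm{tr}$ for the direct image of a smooth form on $X'$ as a current on $X$. It preserves types, commutes with $d$, $f$ and $df\wedge$, and satisfies $\mathrm{tr}\,\pi^*\omega=\omega$. Forgetting $\mathcal C'$ and applying $\mathrm{tr}$ gives an $\mathcal A$-linear map $\pi_*\M'_\infty\to G$, which sends $\M$ into $\Lambda\subset P_0G$. So we have an $\mathcal A$-linear map
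$$\tau:Q^i\to\HH^i(G/P_0G).$$
It is also induced by $S\to G$, $\theta^k\xi\mapsto(b^{-1}a)^k\,\mathrm{tr}\,\xi$. Indeed this is a filtered morphism of complexes, and the two maps agree on $\pi_*K'_\infty$.

\begin{lemma}\label{inj}
The map $\tau$ is injective.
\end{lemma}

\parag{Proof} Compare the exact sequences of $K\subset\pi_*K'_\infty$ and $K\subset G^-$. By (\ref{T}), it is enough to show that $\HH^i(\pi_*K'_\infty)\to\HH^i(G^-)$ is injective.

Invert $f$. The inclusion $K[1/f]\to\pi_*K'_\infty[1/f]$ is a quasi-isomorphism by 1.3. So is $K[1/f]\to G^-[1/f]$, because $(\Omega[1/f],df\wedge)$ is exact. Thus the trace becomes a quasi-isomorphism, and Proposition \ref{nc} iii) concludes. \fin

\begin{lemma}\label{kill}
Let $k\geq 0$. If $\HH^i(S/P_kS)=0$, then $a^k$ and $b^k$ kill $Q^i$. If $\HH^i(S)\to\HH^i(S/P_kS)$ is onto, they kill the cokernel of $L^i\to Q^i$.
\end{lemma}

\parag{Proof} Let $w$ be $a^k$ or $b^k$. Then $w=b^k\chi(b^{-1}a)$, where $\chi(\theta)$ is $\theta(\theta+1)\cdots(\theta+k-1)$ or $1$. So $w\tau$ is induced by
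$$S/P_0S\overset{\chi(\theta)}{\longrightarrow}S/P_kS\overset{b^k}{\longrightarrow}G/P_0G .$$
With Lemma \ref{inj} this gives the first assertion.

For $j\ge0$ the map $\theta+j$ is injective on $S$, with cokernel $\pi_*f^jJ_\infty$, which is acyclic by (a). So $\chi(\theta)$ is bijective on $\HH^i(S)$. Under the second hypothesis, any $y\in Q^i$ can therefore be modified by an element of $\HH^i(S)=\HH^i(Y',K')$ so that $\chi(\theta)y=0$. Then $wy=0$. \fin

\subsection{Classes of top degree.}

For $p>n$, (\ref{range}) only gives the exponent $t+1$ for the torsion. The next proposition removes the last unit.

\begin{prop}\label{top}
Let $1\le q\le n$ and $i=2n+1-q$. Then $\HH^i(S)\to\HH^i(S/P_{q-1}S)$ is onto.
\end{prop}

We use two known results.
\begin{itemize}
\item On a complex space of dimension at most $\ell$ with no compact component of dimension $\ell$, coherent sheaves have no $H^\ell$ ([Si.69]).
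\item Let $W$ be smooth and projective, and let $W^\circ$ be the complement of a simple normal crossing divisor. Let $\mathcal G$ be a line bundle with a logarithmic connection, with finite monodromy and residues in $]0,1]$. If $\mathcal F$ is its local system on $W^\circ$, then $H^q_c(W^\circ,\mathcal F)\to H^q(W,\mathcal G)$ is onto. This follows from the degeneration theorem [E-V.92, 3.2].
\end{itemize}

\parag{Proof} Put $\ell:=n-q$, $\R:=\R^{\ell+1,q}$ and $\mathcal Z:=K'^{\ell+1}\cap\ker d$. By (\ref{van}), $\R$ is the last direct image of $K'^{\ell+1}$, and $H^\ell(\R)$ is the only term which contributes to $\HH^i(S/P_{q-1}S)$. Since $\mathcal Z[-\ell-1]$ is a subcomplex of $K'$, it is enough to prove that
$$H^n(Y',\mathcal Z)\to H^n(Y',K'^{\ell+1})\to H^\ell(Y,\R)$$
is onto. Choose a general point $z$ on each $\ell$-dimensional component $Z$ of the support of $\R$. By Siu's theorem $\prod_zH^\ell_z(\R)\to H^\ell(Y,\R)$ is onto. So it remains to show that $H^n_{\pi^{-1}(z)}(\mathcal Z)\to H^\ell_z(\R)$ is onto.

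\smallskip
{\it Choice of a slice.} Near $z$ the support of $\R$ is the manifold $Z$. Take a local retraction $\rho:X\to Z$. By Sard's theorem we may assume that $z$ is a regular value of $\rho\pi$ on $X'$ and on all intersections of the $Y_k$.

Put $X_1:=\rho^{-1}(z)$, which has dimension $q+1$. Then $X_1':=\pi^{-1}(X_1)$ is a resolution of $X_1$ of the kind we use, with the same multiplicities. Let $I:=\{k:\pi(Y_k)=Z\}$ and $W_k:=Y_k\cap X'_1$. As $z$ is general, $\pi^{-1}(z)$ is the union of the projective $q$-folds $W_k$, $k\in I$, and of a set of smaller dimension.

For $k\in I$ and $\lambda>0$ with $\lambda\mu_k\in\mathbb Z$, the determinations of $f^\lambda\eta$ span a local system on $Y_k\setminus\bigcup_{j\neq k}Y_j$. Let $\mathcal F_{k,\lambda}\subset K'^1\cap\ker d$ be its extension by zero.

\smallskip
{\it Claim: the images of finitely many $H^q(W_k,\mathcal F_{k,\lambda})$ span $(R^q\pi_*K^1_{X'_1})_z$.}

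We work on $X_1'$, where $K^1=\mathcal O(-Y')\eta$. Filter this sheaf by
$$V^\lambda:=\mathcal O(-\lceil\lambda\Delta\rceil)\eta,\qquad V^{>\lambda}=\mathcal O(-\lfloor\lambda\Delta\rfloor-Y')\eta .$$
A power of $f$ kills the stalk, so only finitely many steps contribute. As $\mathcal F_{k,\lambda}\subset V^\lambda$, it is enough to generate each $R^q\pi_*(V^\lambda/V^{>\lambda})_z$.

For $\lambda\mu_k\in\mathbb Z$, consider the line bundle $\mathcal G_k:=V^{>\lambda}(W_k)/V^{>\lambda}$ on $W_k$. The support of the cokernel of $\bigoplus_k\mathcal G_k\to V^\lambda/V^{>\lambda}$ meets $\pi^{-1}(z)$ in dimension less than $q$. Near $z$ the functor $R^q\pi_*$ is right exact on coherent sheaves, so this map is onto on $R^q\pi_*$.

The connection $d-\lambda\eta$, applied to the coefficient of $\eta$, has residue zero along $W_k$. So it induces a logarithmic connection on $\mathcal G_k$, with residues $\lfloor\lambda\mu_j\rfloor+1-\lambda\mu_j\in\,]0,1]$ and local system $\mathcal F_{k,\lambda}$. The second result quoted above proves the claim.

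\smallskip
{\it Conclusion.} Let $\mathcal F$ be the finite sum of these $\mathcal F_{k,\lambda}$, and put $\mathcal S:=(\rho\pi)^{-1}\Omega_Z^\ell\otimes_\C\mathcal F$. The wedge product maps $\mathcal S$ to $\mathcal Z$. By Ehresmann's theorem the sheaves $R^j\pi_*\mathcal S=\Omega^\ell_Z\otimes R^j\pi_*\mathcal F$ are vector bundles on $Z$ near $z$.

The restriction of $K'^{\ell+1}$ to $X'_1$ contains $\rho^*\Omega^\ell_Z\wedge K^1_{X'_1}$. The quotient is filtered by copies of the $K^r_{X_1'}$ with $r\geq2$, and these have no $R^q\pi_*$, by (\ref{van}) for $X_1$. By right exactness, the claim and Nakayama's lemma over $\mathcal O_{Z,z}$, the map $R^q\pi_*\mathcal S\to\R$ is onto near $z$.

For a vector bundle on $Z$, $H^j_z$ vanishes unless $j=\ell$. Hence $H^\ell_z$ is right exact on coherent sheaves, and $H^n_{\pi^{-1}(z)}(\mathcal S)=H^\ell_z(R^q\pi_*\mathcal S)$ maps onto $H_z^\ell(\R)$. \fin

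\subsection{Proof of Theorem \ref{main}.}

i) By (\ref{range}) and Lemma \ref{kill}, each $Q^j$ is killed by a power of $b$, and $b^mQ^{p+1}=0$. So (\ref{les}) gives $b^mL^{p+1}\subset\Int(E)$ and
$$B(E)=\ker\Int=\mathrm{coker}(L^p\to Q^p).$$
The map $\HH^p(S)\to\HH^p(S/P_tS)$ is onto. For $p\le n$ this is (\ref{range}), and for $p>n$ it is Proposition \ref{top} with $q=t+1$. So $a^t$ and $b^t$ kill $B(E)$. As $L^{p+1}$ is $b$-adically separated and complete, the two bounds show that $E$ is too. Therefore $\A$ acts on $E$.

ii) By i), $E/B(E)$ is of finite type over $\C[[b]]$ exactly when $L^{p+1}$ is, that is, when $\dim H^p<\infty$. It is then geometric of rank $\dim H^p$, by Proposition \ref{nc}. Its saturation $E^\sharp$ by $b^{-1}a$ lies between $b^mL^{p+1}$ and $L^{p+1}$. So $E^\sharp/bE^\sharp$ is a subquotient of $L^{p+1}/b^{m+1}L^{p+1}$, on which $b^{-1}a$ acts as $\bigoplus_{k=0}^m(R+k)$. With $N^{m+1}=0$, this gives the assertion on the Bernstein polynomial.

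iii) Write $\Int[\omega]=\sum s^{k+R-1}v_k$. Let $V\subset H^p$ be spanned by the vectors $N^jv_{k,\lambda}$, where $v_{k,\lambda}$ is the component of $v_k$ in $H^p_\lambda$. By Proposition \ref{nc} iv), the periods span a space of dimension $\dim V$, finite or not.

If $\dim V<\infty$, then $\A.[\omega]$ embeds in the geometric module $s^{R-1}V[[s]]$. So it is a fresco of rank at most $\dim V$.

Conversely, suppose that it is a fresco of rank $r$. Each period is the image of $[\omega]$ by an $\A$-linear map to $\Xi$. These maps form a space of dimension at most $r$: use a Jordan--H\"older sequence, and the fact that the kernel of $a-\mu b$ on $\Xi$ has dimension at most one. So $\dim V\le r$.

iv) Choose $\pi$ to be an isomorphism outside the singular locus of $Y$. Then the $\R^{r,q}$ with $q\ge1$ have compact support, so $\dim Q^p<\infty$. \fin

\section{The K\"ahler case.}

\begin{thm}\label{kahler}
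Assume that $X$ is K\"ahler and that the critical set of $f$ in $Y$ is compact, of dimension $\nu$. Then, for $0\le p\le 2n$,
$$b^{\max(0,\,t-n+\nu)}\,B(\tilde E^{p+1})=0 .$$
In particular these modules have no torsion when $\nu\le1$.
\end{thm}

We use the Barannikov--Kontsevich theorem in the following form: {\it if $X$ is K\"ahler and the critical set of $f$ is compact, the hypercohomology modules of $(\Omega[[b]],\,bd-df\wedge)$ are free over $\C[[b]]$.} For projective $f$ see [Sab.99]. For the general case see [Mo.26] and [L.26, Theorem 8.9].

\subsection{The vanishing modules.}

Let $\hat\M_\C$ be the complex $\hat\M$ of the identity function of $\C$. Its only cohomology is $E_1=\C[[s]]$, in degree one. The cone $\tilde\M$ of $f^{-1}\hat\M_\C\to\hat\M$ computes $\tilde E^j$ and defines its module structure. Let $\tilde L^j$ be the hypercohomology of the cone of $f^{-1}\hat\M_\C\to R\pi_*\hat\M'$. Put $\Lambda^\wedge:=K\oplus b\,\Omega[[b]]$.

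\begin{lemma}\label{reduced}
i) $B(\tilde E^{j+1})$ is the cokernel of $\tilde L^j\to Q^j$. In particular it is a quotient of $B(E^{j+1})$.\\
ii) For $0<\lambda<1$, an $\mathcal A$-linear map $\tilde L^j\to E_\lambda$ which vanishes on $L^j$ is zero.\\
iii) If the critical set is compact, $\HH^j(X,\Lambda^\wedge)$ is the $b$-adic completion of $\tilde E^j$, and the two modules have the same torsion.
\end{lemma}

\parag{Proof} Consider the map $H^{j-1}(Y)[[s]]\to L^j$. Constants are killed by $a-b$, and the kernel of $a-b$ on $L^j$ is $\ker(R-1)\subset H^{j-1}$. So the map is induced by a linear map $H^{j-1}(Y)\to\ker(R-1)$. We get an exact sequence
$$0\to s^{R-1}(H^{j-1}/V')[[s]]\to\tilde L^j\to V''[[s]]\to0$$
with $V'\subset\ker(R-1)$ and $V''\subset H^j(Y)$. Thus $\tilde L^j$ has no $b$-torsion, and the analogue of (\ref{les}) gives i). Assertion ii) holds because $a-b$ is injective on $E_\lambda$.

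For iii), the kernel of $\hat\M\to\hat\Lambda$ is $b\,\mathcal C[b][-1]$. The corresponding kernel for $\hat\M_\C$ maps to it quasi-isomorphically. Moreover $\Lambda/b\Lambda$ is quasi-isomorphic to $K/(df\wedge\Omega)$, whose terms are coherent and supported on the critical set. So $\Lambda/b^k\Lambda$ is unchanged by completion along $Y$, is acyclic for the identity of $\C$, and has finite dimensional hypercohomology. Hence $\tilde\M/b^k\tilde\M\simeq\Lambda/b^k\Lambda$. The torsion of each $\tilde E^j$ is killed by a fixed power of $b$, so passing to the limit gives iii). \fin

\subsection{Proof of Theorem \ref{kahler}.}

Let $F^r$ be the complex with terms $b^{r-i}\Omega^i[[b]]$ and differential $D$. It is isomorphic to $(\Omega[[b]],bd-df\wedge)$, so its hypercohomology has no torsion. Put
$$\Lambda_r:=F^r\cap\Lambda^\wedge,\qquad T_r:=F^r/\Lambda_r .$$
We have $\Lambda_0=\Lambda^\wedge$.

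The complex $T_r$ vanishes in degrees less than $r$. In degree $r$ it is $\Omega^r/K^r$, on which $D$ is injective. It is zero when $r\geq n+1$. Therefore
\begin{equation}\label{Tr}
\HH^p(T_r)=0\qquad\text{for } r\geq\min(p,n+1).
\end{equation}

The quotient $\Lambda_r/\Lambda_{r+1}$ is the truncation $\tau_{\le r}$ of the Koszul complex $(\Omega,df\wedge)$. Its cohomology sheaves are coherent, have support of dimension at most $\nu$, and vanish in degrees below the codimension $n+1-\nu$. So
$$\HH^{p+1}(\Lambda_r/\Lambda_{r+1})=0\qquad\text{for } r<r_0:=\max(n+1,p+1)-\nu .$$

Hence a torsion class $x\in\HH^{p+1}(\Lambda^\wedge)$ lifts to $x_1\in\HH^{p+1}(\Lambda_{r_0})$. This lift is again torsion, as $b^{r_0}$ kills $\Lambda_0/\Lambda_{r_0}$. So it vanishes in $\HH^{p+1}(F^{r_0})$, and comes from $\HH^p(T_{r_0})$.

Multiplication by $b^k$ on $T_{r_0}$ factors through $T_{r_0+k}$. By (\ref{Tr}), $b^kx=0$ for every $k\geq0$ such that
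$$k\ge\min(p,n+1)-r_0=\min(p-1,2n-p)-n+\nu .$$
Lemma \ref{reduced} iii) concludes. \fin

\section{Optimality.}

We call $f$ {\bf projective} when it is the restriction, over a small disc, of a morphism from a smooth projective variety to $\PP^1$. By Hironaka's theorem, every regular function on a smooth quasi-projective variety extends to such a morphism.

\begin{thm}\label{sharp}
Fix $n$ and $0\le p\le2n$.
\begin{enumerate}[i)]
\item If $m\geq1$, there is a projective $f$ with $b^{m-1}L^{p+1}\not\subset\Int(E^{p+1})$.
\item If $t\geq1$, there is a projective $f$ such that neither $a^{t-1}$ nor $b^{t-1}$ kills $B(E^{p+1})$.
\item If $\nu\le n$ and $k:=t-n+\nu\geq1$, there is a projective $f$ with critical set of dimension $\nu$ and $b^{k-1}B(\tilde E^{p+1})\neq0$.
\end{enumerate}
\end{thm}

\subsection{Two examples.}

Let $e>n\geq2$, $h:=x_1^e+\dots+x_n^e$ and $\lambda:=1-n/e$. Decompose the homology of $\{h=1\}$ under the action of the $e$-th roots of unity on the coordinates. This gives a family of cycles $\delta_s=s^{1/e}\delta_1$ with
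$$\int_{\delta_s}x^\beta dx/dh=c_\beta s^{\alpha-1},\qquad\alpha:=(|\beta|+n)/e,$$
where $c_\beta\neq0$ exactly when all $\beta_i\equiv-2\pmod e$. In that case $\alpha\in n-1+\lambda+\mathbb N$.

\begin{lemma}\label{detect}
Let $\iota:U\to X$ be holomorphic, where $U$ is a Milnor ball of dimension $j\geq2$ for $f\circ\iota$. Let $\gamma$ be a family of $(j-1)$-cycles in $U$. Assume that:
\begin{enumerate}
\item $Q^j(X)\to Q^j(U)$ is onto;
\item the periods on $\gamma$ of holomorphic $j$-forms lie in $b^{n-1}E_\lambda$, and are not all zero;
\item $\gamma$ vanishes on the image of the nearby cohomology $H^{j-1}$ of $X$.
\end{enumerate}
Then $E_\lambda/b^{n-1}E_\lambda$ is a quotient of $B(\tilde E^{j+1})$.
\end{lemma}

\parag{Proof} By 2, Theorem \ref{main} i) and Proposition \ref{nc} ii), pairing with $\gamma$ is a surjection $L^j(U)\to E_\lambda$. As $U$ is Stein, $Q^j(U)$ is the quotient of $L^j(U)$ by the classes of $j$-forms. With 1 and 2 we obtain a surjection $Q^j(X)\to E_\lambda/b^{n-1}E_\lambda$.

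We have $\tilde L^j(U)=L^j(U)$, because the zero fibre in $U$ is contractible. By 3 and Lemma \ref{reduced} ii), the surjection vanishes on the image of $\tilde L^j(X)$. Apply Lemma \ref{reduced} i). \fin

\begin{prop}\label{ex}
For $j=n$ and for $j=n+1$, there is a projective $f$ in dimension $n+1$, with critical set of dimension $n$, such that $E_\lambda/b^{n-1}E_\lambda$ is a quotient of $B(\tilde E^{j+1})$.
\end{prop}

\parag{Proof} In both cases we blow up $\C^{n+1}$ and then compactify. The zero fibre has multiple components, so the critical set has dimension $n$.

\smallskip
{\it The case $j=n+1$.} Take $f=h(x)+x_0^{en}$ and blow up the origin. In the chart $x_0=u$, $x=uy$ we have
$$f=u^e\big(h(y)+u^{e(n-1)}\big).$$
Let $U$ be a small ball around the origin $o$ of this chart. In $U\setminus\{o\}$ the divisor has normal crossings. So $o$ is isolated in the support of $\mathcal Q$, and condition 1 holds.

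Let $\gamma_s$ be the union of the cycles $\delta_{s-x_0^{en}}$ over the circle $|x_0|^{en}=s/2$. On it $|y|=O(s^{1/e-1/(en)})$, so it shrinks to $o$. It bounds the analogous chain over the disc $|x_0|^{en}\le s/2$, which gives 3.

The period of $u^ky^\beta du\wedge dy=x_0^{k-e\alpha}x^\beta dx_0\wedge dx$ is
$$\pm c_\beta\oint x_0^{k-e\alpha}(s-x_0^{en})^{\alpha-1}dx_0 .$$
It vanishes unless $c_\beta\ne0$ and $k+1+enl=e\alpha$ for some integer $l\geq0$. It is then a non zero multiple of $s^{\alpha-l-1}$. As $l<\alpha/n$, we have
$$\alpha-l>(n-1+\lambda)(1-1/n)>n-2+\lambda .$$
So $\alpha-l\geq n-1+\lambda$, which gives 2.

\smallskip
{\it The case $j=n$.} Take $f=h(x)+x_0^{2e}$ and blow up $\{x_0=x_n=0\}$. The fibre over the origin is a projective line, with coordinates $v=x_0/x_n$ and $u=1/v$. Blow up its point $u=0$. Then blow up the line of the new exceptional divisor given by $u=0$ and $x_i/u=0$ for $1\le i<n$.

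The strict transform $C$ of the fibre is covered by two charts $(v,x)$ and $(u,y)$, in which it is $\{x=0\}$ and $\{y=0\}$. They satisfy $x=u^2y$ and $x_0=vx_n=uy_n$. The function $y_n=v^2x_n$ is holomorphic in both. On a neighbourhood of $C$ we therefore have
$$f=h\circ\phi,\qquad\phi:=\big(x_1,\dots,x_{n-1},\,x_n(1+y_n^e)^{1/e}\big).$$
After a change of the last coordinate, $f$ reads $h(x)$ in the first chart and $u^{2e}h(y)$ in the second. So near the compact curve $C$ the support of $\mathcal Q$ is contained in $C$. The group $Q^n$ of this neighbourhood is then a direct summand of $Q^n(X)$.

Let $\iota$ be the inclusion of a small ball $U$ of the slice $\{v=0\}$, and take $\gamma=\delta$. As $\phi\circ\iota$ is the identity, condition 1 holds. Condition 2 is clear.

The last two centres lie in $Y$. So $\iota^*$ factors through the cohomology of the Milnor fibre $F$ of $h(x)+x_0^{2e}$, blown up along the Milnor fibre $F_1$ of $x_1^e+\dots+x_{n-1}^e$. In degree $n-1$ this is $H^{n-1}(F)\oplus H^{n-3}(F_1)$. It is zero for $n\ne3$, and has trivial monodromy for $n=3$. As $\lambda\notin\mathbb Z$, condition 3 holds. \fin

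\subsection{Proof of Theorem \ref{sharp}.}

By the relative Poincar\'e lemma, replacing $X$ by $X\times\PP^l$ replaces $E^j$ by $\bigoplus_{i=0}^lE^{j-2i}$. The same holds for $L^j$ and $\tilde E^j$.

i) Compactify the polynomial $h$ in $m+1$ variables. Its critical point is isolated, so $H^m$ maps onto the part of the local Milnor cohomology with eigenvalues different from $1$. Pairing with $\delta$ therefore maps $L^{m+1}$ onto $E_\lambda$, and it maps $\Int(E^{m+1})$ into $b^mE_\lambda$. The product with $\PP^{n-m}$ settles both $p=m$ and $p=2n-m$.

ii) Apply Proposition \ref{ex} with $t+1$ in place of $n$, and take the product with $\PP^{n-t-1}$. The two examples settle $p=t+1$ and $p=2n-t$. In both cases $E_\lambda/b^tE_\lambda$ is a quotient of $B(\tilde E^{p+1})$, hence of $B(E^{p+1})$. This also proves iii) for $\nu=n$.

iii) It is enough to pass from $(n,p,\nu)$ to $(n+1,p+1,\nu)$, which does not change $k$. Let $f:\bar X\to\PP^1$ be an example, and let $c\ne0,\infty$ be a regular value. For small $s$, consider the fibre product of $f$ with
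$$(z,s)\mapsto(s-z^2)/(1-z^2/c),\qquad z\in\PP^1 .$$
For fixed $s$ this map is ramified only at $z=0$, over $s$, and at $z=\infty$, over $c$. So the fibre product is smooth, $s$ is a projective function on it, and the critical set of $s$ is that of $f$, placed in $\{z=0\}$.

Near this set $s=f+\zeta^2$, with $\zeta=z\sqrt{1-f/c}$. The map $\omega\mapsto\omega\wedge d\zeta$ is a $b$-linear morphism of degree one between the two complexes $\Lambda$. It is an isomorphism on Koszul cohomology, hence a quasi-isomorphism modulo every power of $b$. By Lemma \ref{reduced} iii) the torsion is unchanged, with its degree raised by one. \fin

\subsection{A non K\"ahler counterexample.}

When the critical set has codimension $c$, Theorem \ref{kahler} implies $b\,B(\tilde E^{c+2})=0$.

\begin{prop}
For every $k\geq1$ there is a proper $f$, with critical set of codimension $c=4k+2$, such that $b^kB(\tilde E^{c+2})\neq0$.
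\end{prop}

\parag{Proof} Let $\Gamma$ be the base curve of a Kodaira fibration ([K.67]). It carries an integral local system $W_0$ whose flat bundle has a subbundle of half rank and of slope $\mu>0$, the Hodge bundle. The flat bundle of $W:=W_0^{\otimes l}$ then has a subbundle of degree
$$\mu\,\mathrm{rk}(W)\,2^{-l}\sum_{2i\geq l}\binom li(2i-l).$$
Fix a very ample line bundle $A$ on $\Gamma$, and put $V_l:=H^0(\Gamma,\Omega^1_\Gamma\otimes A^c\otimes W)$. By Riemann--Roch, $\dim V_l/\mathrm{rk}\,W$ tends to infinity with $l$.

Let $f(w,x)$ be a general quartic form in $x_1,\dots,x_c$ with coefficients in $H^0(\Gamma,A^4)$. It is a function on the total space of $(A^{-1})^{\oplus c}$. By Bertini's theorem, its fibrewise compactification $X:=\{f=sx_0^4\}$ is smooth, and the critical set is the zero section. Let $X_W\to X$ be the flat bundle of complex tori $W^*_\C/(W^*_{\mathbb Z}\otimes\mathbb Z[i])$. The function $f$ is proper on $X_W$.

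Multiplication by $2$ on the tori acts on $\tilde E^{c+2}(X_W)$. The eigenspace for the eigenvalue $2$ is
$$M:=\HH^{c+1}\big(X,\Lambda^\wedge\otimes(W\oplus W)\big).$$
By Theorem \ref{main} and the proof of Lemma \ref{reduced}, its rank is at most $2\dim H^c(f^{-1}(s),W)+2\dim H^{c+1}(Y,W)$. This is $O(\mathrm{rk}\,W)$.

An element of $V_l$ gives a $W$-valued form $\omega=\varphi(w)\,dw\wedge dx$ near the critical set, hence a class in $M$. Contraction with the Euler field $\sum x_i\partial_{x_i}$ shows that $4a-cb$ kills this class. On an (a,b)-module, the kernel of $4a-cb$ has dimension at most the rank. So, for large $l$, some $\omega\neq0$ gives a torsion class.

It remains to show that $b^k[\varphi\,dw\wedge dx]\ne0$ in $\mathcal H^{c+1}(\Lambda^\wedge)$, for a non zero scalar germ $\varphi$ at a general point of $\Gamma$. Let $\mathcal B$ be the Brieskorn module of $f$ relative to $w$. It has no $b$-torsion, it is graded with $\deg x_i=1$ and $\deg b=4$, and $\mathcal B/b\mathcal B$ is the Jacobian ring $\mathrm{Jac}$.

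Multiplication by $\partial_wf$ is injective on $\mathrm{Jac}_{4i}$ for $i\le k$. Indeed this condition is open. It holds for $f=\sum x_j^4$ and $\partial_wf=(\sum x_j)^4$, by the hard Lefschetz theorem for $(\PP^2)^c$, since $2c=8k+4$.

If the class vanished, we would have $b^k\varphi=(\partial_w-b^{-1}\partial_wf)\beta$ with $\beta\in\mathcal B$ homogeneous of degree $4k$. As $\varphi\ne0$, we have $\beta\neq0$. Write $\beta=b^{k-i}\beta'$ with $0\le i\le k$ and $\beta'$ non zero in $\mathrm{Jac}_{4i}$. The right hand side has the non zero leading term $-b^{k-i-1}(\partial_wf)\beta'$, so it is not in $b^k\mathcal B$. This is a contradiction. \fin

\section*{Bibliography}
\begin{itemize}
\item{[B.II]} Barlet, D. {\it Sur certaines singularit\'es d'hypersurfaces II}, J. Alg. Geom. 17 (2008), p. 199--254.
\item{[B.09]} Barlet, D. {\it P\'eriodes \'evanescentes et (a,b)-modules monog\`enes}, Boll. U.M.I. (9) II (2009), p. 651--697.
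\item{[B.12]} Barlet, D. {\it Asymptotics of a vanishing period: General existence theorem and basic properties of frescos}, arXiv:1201.2757.
\item{[B.14]} Barlet, D. {\it A finiteness theorem for $S$-relative formal Brieskorn modules}, arXiv:1207.4013.
\item{[B.26]} Barlet, D. {\it Generalized Brieskorn Modules II: Higher Bernstein Polynomials and Multiple Poles}, J. Singul. 29 (2026), p. 66--99.
\item{[B-S.07]} Barlet, D. and Saito, M. {\it Brieskorn modules and Gauss-Manin systems for non-isolated hypersurface singularities}, J. Lond. Math. Soc. 76 (2007), p. 211--224.
\item{[B-H.69]} Bloom, T. and Herrera, M. {\it De Rham cohomology of an analytic space}, Invent. Math. 7 (1969), p. 275--296.
\item{[Br.70]} Brieskorn, E. {\it Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970), p. 103--161.
\item{[D.71]} Deligne, P. {\it Th\'eorie de Hodge II}, Publ. Math. IHES 40 (1971), p. 5--57.
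\item{[E-V.92]} Esnault, H. and Viehweg, E. {\it Lectures on vanishing theorems}, Birkh\"auser (1992).
\item{[Ha.75]} Hardt, R. {\it Topological properties of subanalytic sets}, Trans. Amer. Math. Soc. 211 (1975), p. 57--70.
\item{[H.75]} Hartshorne, R. {\it On the de Rham cohomology of algebraic varieties}, Publ. Math. IHES 45 (1975), p. 5--99.
\item{[K.67]} Kodaira, K. {\it A certain type of irregular algebraic surfaces}, J. Analyse Math. 19 (1967), p. 207--215.
\item{[L.26]} {\it $9\frac12$ Lectures in Atom Theory}, arXiv:2612.15096.
\item{[M.74]} Malgrange, B. {\it Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ec. Norm. Sup. 7 (1974), p. 405--430.
\item{[Mo.26]} Mochizuki, T. {\it A generalization of Barannikov-Kontsevich theorem}, preprint.
\item{[Sab.99]} Sabbah, C. {\it On a twisted de Rham complex}, T\^ohoku Math. J. 51 (1999), p. 125--140.
\item{[S.90]} Saito, M. {\it Mixed Hodge modules}, Publ. RIMS 26 (1990), p. 221--333.
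\item{[Se.70]} Sebastiani, M. {\it Preuve d'une conjecture de Brieskorn}, Manuscripta Math. 2 (1970), p. 301--308.
\item{[Si.69]} Siu, Y.-T. {\it Analytic sheaf cohomology groups of dimension $n$ of $n$-dimensional complex spaces}, Trans. Amer. Math. Soc. 143 (1969), p. 77--94.
\item{[St.76]} Steenbrink, J. {\it Limits of Hodge structures}, Invent. Math. 31 (1976), p. 229--257.
\item{[St.85]} Steenbrink, J. {\it Vanishing theorems on singular spaces}, Ast\'erisque 130 (1985), p. 330--341.
\end{itemize}
\end{document}
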